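\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\setto}{\leftarrow}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Mp}{\cM_{\rm pref}}
\newcommand{\Mc}{\cM_{\rm comp}}

\title{Personalised Decision-Making without Representative Trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dawid and Senn combine a trial with an observational study to identify the
response to each treatment given the patient's preferred treatment. Their
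theorem needs a binary treatment and a trial representative of the
observational population. We remove both requirements. For any number of
treatments, and any collection of trials whose populations differ through a
hidden covariate, we give necessary and sufficient conditions for
identification. Under completeness the condition is a linear test on the data.
When the covariate has finitely many values, completeness can be dropped and,
off a null set, the condition is an explicit count on the design.
\end{abstract}

\noindent{\bf Keywords:} decision theory, preferred treatment, data fusion,
external validity, network of trials

\section{Introduction}
\label{sec:intro}

\citet{ds} (henceforth DS) have argued that the real gain from combining
experimental and observational data is knowledge of
\begin{equation}
\label{eq:target}
\Pr(Y\in\cdot \mid X^*=a,\ X\setto x),
\end{equation}
the distribution of the response $Y$ when treatment $x$ is imposed on a patient
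who would have chosen $a$. A doctor who knows these distributions can ask for
the patient's preference $X^*$ and treat accordingly. Theorem~1 of DS identifies
them, subject to two restrictions which DS themselves point out. There must be
only two treatments. And the trial must sample the same population as the
observational study, although patients with firm preferences tend to stay out
of trials, and even closely matched trials recruit different kinds of patient.

We show that these differences between trials can themselves supply the missing
information, and we determine when they do. For instance, let there be $K$
treatments. Keep the assumptions of DS about the response, but let each trial
have its own unknown distribution of $X^*$. Then, for almost all parameter
values, two-arm trials identify all the distributions \eqref{eq:target} if and
only if $Y$ has at least $K$ values and the graph of trials contains $K$
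edge-disjoint spanning trees. This is a special case of our main result,
Theorem~\ref{thm:main}. That theorem decides each pair $(a,x)$ separately, for
any number of response values and any arrangement of trial arms, with or
without a representative trial. It also lets recruitment depend on hidden
characteristics other than preference. No potential responses are used.

\subsection{Basic set-up}
\label{sec:setup}

The variables are these.
\begin{description}
\item[Treatment] $X$, with values in a finite set $\cX$ of size $K\ge2$.
\item[Preferred treatment] $X^*$, also with values in $\cX$.
\item[Response] $Y$, with $n$ possible values, $2\le n\le\infty$.
\item[Type] An unobserved pre-treatment covariate $U$.
\end{description}
An observational study samples the target population. In it $X=X^*$, and
$\pi_a:=\Pr(X^*=a)>0$ for all $a$. There are also finitely many trials. Trial
$s$ randomises among a set $A_s\subseteq\cX$ of at least two arms. Every study
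records only $(X,Y)$, and we treat the recorded distributions as known.

We make two standing assumptions. First, in each population the distribution of
$(U,X^*)$ is unaffected by intervention on $X$. Secondly, a patient of type $u$
who receives $x$ has a response distribution $F_x(\cdot\mid u)$ that does not
depend further on the study, on $X^*$, or on whether $x$ was chosen or imposed.

For a finite signed measure $\mu$ on types and a bounded function $g$, write
$F_x\mu=\int F_x(\cdot\mid u)\,\mu(du)$ and $g\cdot\mu=\int g\,d\mu$. Let
$\nu_a=\Pr(U\in\cdot\,,X^*=a)$ in the target population, and let $w_s$ be the
distribution of $U$ in trial $s$. We call the $\nu_a$ and $w_s$ the
\emph{mixes}. The data are
\[
O_a:=F_a\nu_a=\Pr(Y\in\cdot\,,X=a)\quad(a\in\cX),
\qquad Q_{sx}:=F_xw_s\quad(x\in A_s).
\]
The distribution \eqref{eq:target} is $J_{ax}/\pi_a$, where
\[
J_{ax}:=F_x\nu_a .
\]
Since $J_{aa}=O_a$, the question concerns $a\ne x$.

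A trial is \emph{representative} if its mix is known to be that of the target
population. Several such trials can be merged, so we allow at most one, and
label it $0$:
\begin{equation}
\label{eq:rep}
w_0=\sum_{b\in\cX}\nu_b .
\end{equation}
Nothing is known about the other $w_s$.

A \emph{model} is a triple $(F,\nu,w)$, satisfying \eqref{eq:rep} if trial $0$
is present. We use three classes of models.
\begin{description}
\item[Selection on preference, $\Mp$] Here $U=X^*$.
\item[Finitely many types, $\cM_k$] Here $U\in\{1,\dots,k\}$, for a given
$k\ge2$, and $U$ is arbitrarily related to $X^*$. Zero probabilities are
allowed, so $\Mp\subseteq\cM_K$.
\item[Complete responses, $\Mc$] Here $U$ is arbitrary, but each $F_x$ is
\emph{complete}: $F_x\mu=0$ implies $\mu=0$.
\end{description}
A \emph{rival} to the true model is a model of the class in question that gives
the same data. A quantity is \emph{identified} if it has its true value in
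every rival.

\subsection{Outline}

Section~\ref{sec:ds} recalls the theorem of DS and related work. Our results
are stated and proved in \S\,\ref{sec:analysis}, and illustrated in
\S\,\ref{sec:ex}. Section~\ref{sec:ass} examines the assumptions, and shows that
on the excluded null set the identification problem is NP-hard.
Section~\ref{sec:disc} concludes.

\section{The approach of Dawid and Senn}
\label{sec:ds}

\subsection{One representative trial}

DS work in $\Mp$, with $K=2$ and trial $0$ as the only trial. Applying $F_x$ to
\eqref{eq:rep} gives $Q_{0x}=\sum_bJ_{bx}$. With two treatments only one term
is unknown, so
\begin{equation}
\label{eq:ds}
J_{ax}=Q_{0x}-O_x\qquad(a\ne x).
\end{equation}
This is their Theorem~1. For earlier versions they cite, among others,
\citet{sp}, \citet{gd} and \citet{sls}, the last of whom develop the resulting
``superoptimal'' decision rule. The argument fails for $K\ge3$, when several
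terms are unknown, and it cannot start without \eqref{eq:rep}.

\subsection{Related work}

With more treatments and a single population one obtains in general only
bounds. These were derived by \citet{lp} and \citet{swl}, and the bounds of the
latter were proved sharp by \citet{sl}.

The use of several populations as a source of identification is also
established. \citet{cp} and \citet{wm} exploit invariance across trials of one
potential response given another. Closest to our setting, \citet{zlz} express
the control distribution in a target population as a mixture of the control
arms of several trials, and carry the weights over to the treated arms. Similar
reweighting underlies synthetic controls with latent mixtures \citep{shi},
causal matrix completion \citep{adss}, and a recent proposal for transporting
effects from aggregate trial data \citep{agg}. Our use of completeness follows
proximal inference \citep{mgt}.

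These results give sufficient conditions, typically a rank condition on
populations in which the treatments concerned are all observed. We seek
conditions that are also necessary, for an arbitrary design. It turns out that
identification can hold when no two treatments are compared more than once
(Example~\ref{ex:k4}), and even when no $F_x$ is complete
(Example~\ref{ex:coarse}).

\section{Analysis}
\label{sec:analysis}

We first describe the comparisons that the data provide
(\S\,\ref{sec:contrasts}) and a way of building rivals (\S\,\ref{sec:rivals}).
These settle the problem in $\Mc$ (\S\,\ref{sec:complete}). A dimension count
(\S\,\ref{sec:linked}) then leads to the main theorem, for $\cM_k$
(\S\,\ref{sec:main}), and to its counterpart for $\Mp$ (\S\,\ref{sec:pref}).

\subsection{Contrasts}
\label{sec:contrasts}

An \emph{array} is a family indexed by treatments. Write $[\mu]_b$ for the array
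with $\mu$ in position $b$ and $0$ elsewhere. The \emph{contrasts} are the
observable arrays
\begin{align}
&[Q_{sb}]_b-[Q_{sb'}]_{b'} &&(b,b'\in A_s), \label{eq:c1}\\
&\textstyle\sum_{b}[O_b]_b-[Q_{0z}]_z &&(z\in A_0,\text{ if trial $0$ is present}).
\label{eq:c2}
\end{align}
Each compares two ways of treating the same population. Replacing $Q_{sb}$ by
$w_s$ and $O_b$ by $\nu_b$ gives the \emph{hidden contrasts}. Let $\cC$ and
$\cD$ be the linear spans of the contrasts and of the hidden contrasts. Then
$\cC=F\cD$, where $F(\mu_b)_b:=(F_b\mu_b)_b$. The entries of any array in $\cD$
sum to zero.

\subsection{Constructing rivals}
\label{sec:rivals}

Say that a model has \emph{overlap} if, for some $\kappa>0$, we have
$F_b(\cdot\mid u)\ge\kappa F_b(\cdot\mid u')$ for all $b,u,u'$, and
$\mu\ge\kappa\mu'$ for any two mixes $\mu,\mu'$. This holds when $U$ and $Y$ are
finite and all probabilities are positive. A \emph{direction} is a signed
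measure $t$ on types, of total mass $0$, with $|t|$ bounded by a multiple of
each mix.

\begin{lemma}
\label{lem:shear}
Assume overlap. Let $t$ be a direction, and let $T\subseteq\cX$ be such that
$F_zt=0$ for $z\notin T$. Suppose bounded functions $g_b$ $(b\in T)$ and numbers
$\eta_s$, $\xi_b$ $(b\in\cX)$ satisfy
\begin{equation}
\label{eq:shear}
g_b\cdot w_s=\eta_s\ \ (b\in A_s\cap T),\qquad
g_b\cdot\nu_b=\xi_b\ \ (b\in T),\qquad
\eta_0=\sum_{b\in\cX}\xi_b,
\end{equation}
the last being required only if trial $0$ is present. Then for all small
$\epsilon$ there is a model with the same types and the same data in which
\begin{equation}
\label{eq:move}
J'_{ax}=J_{ax}+\frac{\epsilon\,(\xi_a-g_x\cdot\nu_a)}{1+\epsilon\,g_x\cdot t}\,F_xt
\qquad(a\in\cX,\ x\in T).
\end{equation}
It tends to the original model as $\epsilon\to0$, and lies in $\Mc$ if the
original does.
\end{lemma}

\begin{proof}
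Put $w'_s=w_s+\epsilon\eta_st$ and $\nu'_b=\nu_b+\epsilon\xi_bt$. This preserves
\eqref{eq:rep}. Put $F'_z=F_z$ for $z\notin T$, and
\[
F'_b(\cdot\mid u)=F_b(\cdot\mid u)-\frac{\epsilon\,g_b(u)}{1+\epsilon\,g_b\cdot t}\,F_bt
\qquad(b\in T).
\]
Total masses are unchanged, and by overlap all these measures are non-negative
for small $\epsilon$. The data on $z\notin T$ are unchanged because $F_zt=0$.
For $b\in T$ we have $F'_b=F_bM_b^{-1}$, where
$M_b\mu=\mu+\epsilon(g_b\cdot\mu)t$. By \eqref{eq:shear}, $\nu'_b=M_b\nu_b$, and
$w'_s=M_bw_s$ when $b\in A_s$. So the data on $b$ are unchanged too, as is
completeness. Finally
$\nu'_a=M_x\nu_a+\epsilon(\xi_a-g_x\cdot\nu_a)t$ and
$M_x^{-1}t=t/(1+\epsilon\,g_x\cdot t)$, which gives \eqref{eq:move}.
\end{proof}

\subsection{Combination of data: Complete responses}
\label{sec:complete}

For $a\ne x$, a \emph{transfer} from $a$ to $x$ is an array $c\in\cC$ with
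$c_a=O_a$ and $c_b=0$ for all $b\notin\{a,x\}$. To find one is to solve linear
equations whose coefficients are observed.

\begin{theorem}
\label{thm:complete}
Work in $\Mc$. If there is a transfer $c$ from $a$ to $x$, then $J_{ax}$ is
identified, and
\begin{equation}
\label{eq:formula}
\Pr(Y\in\cdot\mid X^*=a,\ X\setto x)=-c_x/\pi_a .
\end{equation}
Conversely, suppose the true model has overlap and $0<\Pr(U\in S)<1$ for some
set $S$. If there is no transfer from $a$ to $x$, then $J_{ax}$ is not
identified.
\end{theorem}

\begin{proof}
In any model of $\Mc$ that gives the data, $c=F\mu$ for some $\mu\in\cD$.
Completeness forces $\mu_a=\nu_a$, and $\mu_b=0$ for $b\notin\{a,x\}$. The
entries of $\mu$ sum to zero, so $\mu_x=-\nu_a$ and $c_x=-J_{ax}$.

If there is no transfer then $[\nu_a]_a-[\nu_a]_x\notin\cD$, since otherwise its
image under $F$ would be one. Now $\cD$ is finite-dimensional, and bounded
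functions separate signed measures. So there is an array $g$ of bounded
functions with $\sum_bg_b\cdot\mu_b=0$ for all $\mu\in\cD$, but
$(g_a-g_x)\cdot\nu_a\ne0$. The first property says that \eqref{eq:shear} can be
satisfied with $T=\cX$. Take for $t$ the difference between the target
distributions of $U$ given $U\in S$ and given $U\notin S$. Then $F_xt\ne0$ by
completeness, and \eqref{eq:move} gives a rival with $J'_{ax}\ne J_{ax}$.
\end{proof}

\begin{remark}
In the setting of DS, the contrast \eqref{eq:c2} with $z=x$ is already a
transfer, and \eqref{eq:formula} becomes \eqref{eq:ds}; in that case
completeness is not needed. If instead $O_a=\sum_s\lambda_sQ_{sa}$, summed over
trials containing both $a$ and $x$, we recover the reweighting formula
$J_{ax}=\sum_s\lambda_sQ_{sx}$ of the kind used by \citet{zlz}. A general
transfer can pass through other treatments and use both kinds of contrast.
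\end{remark}

\subsection{Linked treatments}
\label{sec:linked}

From now on there are $k$ types, so that mixes are vectors in $\R^k$. For
non-empty $T\subseteq\cX$, let $m(T)$ be the number of trials with at least one
arm in $T$. Define the \emph{deficiency}
\begin{equation}
\label{eq:def}
\Delta(T)=\max\Big\{k(r-1)+m(T)-\sum_{i=1}^r m(T_i)\Big\},
\end{equation}
where the maximum is over all partitions of $T$ into non-empty blocks
$T_1,\dots,T_r$. Taking $r=1$ shows that $\Delta(T)\ge0$. If a trial that meets
$j\ge1$ blocks is credited with $j-1$ comparisons between blocks, then
$\Delta(T)=0$ says that every partition into $r$ blocks receives at least
$k(r-1)$ comparisons. This property of a hypergraph is known as weak
$k$-partition-connectivity \citep{fkk}.

We call $T$ \emph{linked} if either
\begin{itemize}
\item $\Delta(T)=0$; or
\item $T=\cX$, there is a representative trial, and $\Delta(\cX)=1$.
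\end{itemize}
A single treatment always forms a linked set.

\subsubsection{Generic models}

Drop one entry from the joint distribution $\nu$ and one from each $w_s$,
$s\ne0$. Call the mixes \emph{generic} if the remaining entries are
algebraically independent over $\mathbb Q$. For finite $n$, call the model
generic if this remains true on including $n-1$ entries of each
$F_b(\cdot\mid u)$. Lebesgue almost every model is generic. Generic
probabilities are positive, and a matrix whose entries are polynomials over
$\mathbb Q$ in the parameters has its largest possible rank at every generic
point.

Let $\Lambda$ be the field generated by the entries of all the $w_s$, including
$w_0$ if present. For generic mixes, a linear change of coordinates shows that
the free entries of all the $w_s$ are algebraically independent, and that for
every $z\in\cX$
\begin{equation}
\label{eq:G}
\text{the entries of the $\nu_b$, $b\ne z$, are algebraically independent over $\Lambda$.}
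\end{equation}

\subsubsection{A dimension count}

Put
\[
\cL_T=\{g\in(\R^k)^T:\ g_b\cdot w_s=g_{b'}\cdot w_s
\text{ for all $s$ and all } b,b'\in A_s\cap T\}.
\]
This space has a basis with entries in $\Lambda$. It contains the
$k$-dimensional space of \emph{constant} arrays, those with all $g_b$ equal.

\begin{lemma}
\label{lem:count}
Let the mixes be generic.
\begin{enumerate}
\item[(i)] $\dim\cL_T=k+\Delta(T)$.
\item[(ii)] If $a,x\in T$ are distinct and $g_a=g_x$ for every $g\in\cL_T$, then
$a$ and $x$ lie in a common subset of $T$ with deficiency $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Arrays that are constant on each block of a partition $T_1,\dots,T_r$ have
$kr$ coordinates, and membership of $\cL_T$ imposes $\sum_im(T_i)-m(T)$ linear
equations on them. Hence $\dim\cL_T\ge k+\Delta(T)$.

For the reverse inequality, discard the trials with no arm in $T$, and add
fictitious single-arm trials until each $b\in T$ occurs in at least $k$ trials.
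This changes neither $\cL_T$ nor $\Delta(T)$. Write $m=m(T)$. Choose
non-negative integers $\delta_b$ $(b\in T)$ with the largest total $h$ subject
to
\[
\sum_{b\in S}\delta_b\le m(S)-k\qquad(\emptyset\ne S\subseteq T).
\]
Call $S$ tight if equality holds. By maximality, each $b$ lies in a tight set.
Since $m(S\cup S')+m(S\cap S')\le m(S)+m(S')$, the union of two intersecting
tight sets is tight. So the maximal tight sets $T_i$ partition $T$, and
\[
h=\sum_i\{m(T_i)-k\}\ge m-k-\Delta(T).
\]

Form an $h\times m$ matrix $H$ with $\delta_b$ rows for each $b$. A row for $b$
is zero outside the columns of the trials containing $b$, and all the other
entries of $H$ are algebraically independent. Any $j\ge1$ rows have non-zero
entries in at least $j+k$ columns. So, after any $k$ columns are deleted, Hall's
marriage theorem matches the rows to distinct remaining columns, and the rank is
still $h$. Thus $\ker H$ has dimension $m-h$ and projects onto every set of $k$
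coordinates. Taking $k$ vectors in general position in $\ker H$, we get an
$m\times k$ matrix $W$ with $HW=0$ and with every $k\times k$ minor non-zero.

Use the rows of $W$ temporarily as the $w_s$. Map $g\in\cL_T$ to $\eta\in\R^m$,
where $\eta_s=g_b\cdot w_s$ for any $b\in A_s\cap T$. The map is injective,
because each $b$ occurs in $k$ trials whose $w_s$ are linearly independent. On
the support of a row for $b$, $\eta$ agrees with $Wg_b$, so $H\eta=0$. Therefore
$\dim\cL_T\le m-h\le k+\Delta(T)$. This bound persists under small changes of
the $w_s$ and under rescaling each of them. So it holds for some real $w_s$ with
unit sums, and hence for generic mixes.

(ii) Add a trial with arms $\{a,x\}$ and a further generic mix. This leaves
$\cL_T$ unchanged, and so by (i) leaves $\Delta(T)$ unchanged. But it lowers the
expression in \eqref{eq:def} by $1$ for every partition that separates $a$ from
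$x$, and does not alter it for the others. So some maximising partition for the
original design has $a$ and $x$ in the same block. That block has deficiency
$0$, for otherwise subdividing it would increase the expression.
\end{proof}

Part (i) is not new. It is a form of the picture theorem of \citet{wh}, and
closely related statements occur in subspace identification \citep{pbn} and in
coding theory \citep{bgm}, from which the use of a matrix with a prescribed zero
pattern is borrowed.

\subsection{Combination of data: Finitely many types}
\label{sec:main}

In the following theorem the rivals are all the models in $\cM_k$ that fit the
data. They need not be complete, generic, or near the truth.

\begin{theorem}
\label{thm:main}
Work in $\cM_k$. Suppose the true mixes are generic, and let $a\ne x$. Consider
the conditions:
\begin{enumerate}
\item[\rm(I)] some linked set contains both $a$ and $x$;
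\item[\rm(II)] there is a representative trial, and $\cX\setminus\{a\}$ is
linked.
\end{enumerate}
\begin{enumerate}
\item[\rm(a)] Suppose the true model has complete responses and overlap, as
every generic model with $k\le n<\infty$ does. Then $J_{ax}$ is identified if
and only if {\rm(I)} or {\rm(II)} holds.
\item[\rm(b)] Suppose $n<k$ and the true model is generic. If $K=2$, then
$J_{ax}$ is identified if and only if {\rm(II)} holds. If $K\ge3$, it is
identified if and only if {\rm(II)} holds,
\begin{equation}
\label{eq:levels}
K(k-n)<k,
\end{equation}
and for each $z\notin\{a,x\}$ some linked set contains $a$ and $x$ but not $z$.
\end{enumerate}
If the stated condition fails at a generic model, then no single probability
$\Pr(Y=y\mid X^*=a,X\setto x)$ is identified, even among rivals arbitrarily
close to the truth.
\end{theorem}

\begin{proof}
Write $N_b=\ker F_b\subseteq\R^k$ and $N_T=\sum_{b\in T}N_b$. In case (a) these
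spaces are zero. In case (b) put $d=k-n$, so that $1\le d\le k-2$. We claim that
then
\begin{equation}
\label{eq:kernels}
\dim N_T=\min\{|T|\,d,\ k-1\}.
\end{equation}
Each $N_b$ is a $d$-dimensional space of vectors with zero sum, which gives the
upper bound. Every such space is the kernel of some real $n\times k$ matrix with
unit column sums, so the bound is attained by some such matrices of rank $n$.
For matrices of rank $n$, the number $k-\dim N_T$ is the dimension of the space
of $(f_b)_{b\in T}$ with all $F_b^{\top}f_b$ equal, and this is smallest at a
generic point. This proves \eqref{eq:kernels}.

When trial $0$ is present, fix $z_0\in A_0$ and define
\[
\phi(g)=\sum_bg_b\cdot\nu_b-g_{z_0}\cdot w_0=\sum_{b\ne z_0}(g_b-g_{z_0})\cdot\nu_b
\qquad(g\in\cL_\cX).
\]

\medskip\noindent\emph{Sufficiency.}
If $K=2$ and (II) holds, use \eqref{eq:ds}. In all the other cases to be
considered the sum $\sum_bN_b$ is direct: trivially in (a), and by
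\eqref{eq:levels} and \eqref{eq:kernels} in (b).

Let $T$ be linked. Let $Z_T$ be the space of arrays of vectors in $\R^k$ that
vanish outside $T$ and sum to zero. Let $\cD_T\subseteq Z_T$ be spanned by the
hidden contrasts that involve only treatments in $T$; those of type
\eqref{eq:c2} are included only when $T=\cX$. The annihilator of $\cD_T$ in
$(\R^k)^T$ is $\ker\phi$ if $T=\cX$ and trial $0$ is present, and is $\cL_T$
otherwise. In either event it consists only of the constant arrays. When
$\Delta(T)=0$ this is Lemma~\ref{lem:count}(i). When $\Delta(\cX)=1$, the space
$\cL_\cX$ is spanned by the constants and one non-constant array over $\Lambda$,
on which $\phi\ne0$ by \eqref{eq:G}. Hence $\cD_T=Z_T$.

Take any rival, and mark its ingredients with primes. The two models have the
same contrasts, so
\[
FZ_T=F\cD_T=F'\cD'_T\subseteq F'Z_T .
\]
As $\sum_bN_b$ is direct, $F$ is injective on $Z_T$. Comparing dimensions gives
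$F'Z_T=FZ_T$.

Put $E_{vb}=J'_{vb}-J_{vb}$. For $v\in\cX$ and $b,b'\in T$,
\[
[E_{vb}]_b-[E_{vb'}]_{b'}
=F'\big([\nu'_v]_b-[\nu'_v]_{b'}\big)-F\big([\nu_v]_b-[\nu_v]_{b'}\big)\in FZ_T .
\]
So the class $e_v$ of $[E_{vb}]_b$ modulo $FZ_T$ does not depend on $b\in T$.
For $v\in T$ it is zero, since $E_{vv}=0$. Thus $e_a=0$ if $a\in T$. Also
$e_a=0$ if $T=\cX\setminus\{a\}$ and trial $0$ is present: for then trial $0$
has an arm $b\in T$, and $\sum_vE_{vb}=0$ gives $\sum_ve_v=0$.

In either of these situations, provided $x\in T$, we have $[E_{ax}]_x=F\mu$ for
some $\mu\in Z_T$. Then $\mu_b\in N_b$ for $b\ne x$, and
$\mu_x=-\sum_{b\ne x}\mu_b$. Therefore
\begin{equation}
\label{eq:error}
E_{ax}\in F_xN_{T\setminus\{x\}} .
\end{equation}
In case (a) this gives $E_{ax}=0$ under (I) or (II). In case (b), $F_x$ is
injective on $\bigoplus_{b\ne x}N_b$, so $E_{ax}$ has a unique preimage there.
For each $z\ne x$, including $z=a$, the hypotheses provide \eqref{eq:error} with
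a set $T$ that omits $z$. So every component of the preimage vanishes, and again
$E_{ax}=0$.

\medskip\noindent\emph{Necessity in case} (a).
Suppose that (I) and (II) both fail. Define linear forms on $\cL_\cX$ by
$\chi_{b,\mu}(g)=(g_b-g_x)\cdot\mu$, and put $\psi=\chi_{a,\nu_a}$. By
Lemma~\ref{lem:count}(ii), some $g\in\cL_\cX$ with entries in $\Lambda$ has
$g_a\ne g_x$. So $\psi\ne0$, by \eqref{eq:G}.

We claim that there is $g\in\cL_\cX$ with $\psi(g)\ne0$ and, if trial $0$ is
present, $\phi(g)=0$. If not, then trial $0$ is present and $\psi$ is a multiple
of $\phi$. In exterior notation,
\[
\phi\wedge\psi=\Big(\sum_{b\ne x}\chi_{b,\nu_b}-\chi_{z_0,w_0}\Big)\wedge\chi_{a,\nu_a}=0 .
\]
These are polynomial equations over $\Lambda$ in $(\nu_b)_{b\ne x}$. By
\eqref{eq:G} they hold identically, so that
\[
\chi_{b,\mu}\wedge\chi_{a,\mu'}=0\qquad(b\notin\{a,x\};\ \mu,\mu'\in\R^k).
\]
There are now two possibilities.

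If some $\chi_{b,\mu}$ with $b\notin\{a,x\}$ is non-zero then, since also
$\psi\ne0$, all the forms $\chi_{b,\mu}$ $(b\in\cX,\ \mu\in\R^k)$ are multiples
of one form. Their common kernel is the space of constants. So $\Delta(\cX)=1$,
$\cX$ is linked, and (I) holds.

Otherwise $g_b=g_x$ throughout $\cL_\cX$ for each $b\notin\{a,x\}$. By
Lemma~\ref{lem:count}(ii), $b$ and $x$ lie in a set $T_b$ of deficiency $0$,
which omits $a$ because (I) fails. Every member of $\cL_{\cX\setminus\{a\}}$ is
constant on each $T_b$, and hence is constant. So $\cX\setminus\{a\}$ is linked,
and (II) holds.

Both possibilities are contradictions, and the claim follows. Apply
Lemma~\ref{lem:shear} to this $g$, with $T=\cX$ and any non-zero $t$ of zero
sum. It moves $J_{ax}$ by a non-zero multiple of $F_xt\ne0$. At a generic model
$F_x(y\mid u)$ is not constant in $u$, so for any given $y$ we can arrange that
$(F_xt)(y)\ne0$.

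\medskip\noindent\emph{Necessity in case} (b).
If the condition fails, we are in one of four situations. In each we find a
space $V$ such that, for every $t\in V$, there are arbitrarily close rivals in
which $J_{ax}$ is moved by a non-zero multiple of $F_xt$.
\begin{enumerate}
\item \emph{There is no trial $0$.} Take $V=N_a$, and add $\epsilon t$ to
$\nu_a$.

\item \emph{$K\ge3$ and $Kd\ge k$.} Take $V=N_a\cap N_{\cX\setminus\{a\}}$. Write
$t=-\sum_{b\ne a}t_b$ with $t_b\in N_b$. Add $\epsilon t$ to $\nu_a$ and
$\epsilon t_b$ to each other $\nu_b$. This preserves both the data and
\eqref{eq:rep}.

\item \emph{Trial $0$ is present and, for some $z\notin\{a,x\}$, no linked subset
of $T=\cX\setminus\{z\}$ contains $a$ and $x$.} By Lemma~\ref{lem:count}(ii) and
\eqref{eq:G}, there is $g\in\cL_T$ with $(g_a-g_x)\cdot\nu_a\ne0$. Define the
$\eta_s$ and $\xi_b$ by \eqref{eq:shear}, using its last equation for $\xi_z$.
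Apply Lemma~\ref{lem:shear} with $t\in V=N_z$.

\item \emph{Trial $0$ is present and $T=\cX\setminus\{a\}$ is not linked.} Take a
non-constant $g\in\cL_T$ over $\Lambda$. Define the $\eta_s$ and $\xi_b$ by
\eqref{eq:shear}, using its last equation for $\xi_a$. Then
\[
\xi_a-g_x\cdot\nu_a=(\eta_0-g_x\cdot w_0)-\sum_{b\ne a}(g_b-g_x)\cdot\nu_b,
\]
which is non-zero by \eqref{eq:G}. Apply Lemma~\ref{lem:shear} with
$t\in V=N_a$.
\end{enumerate}
In each situation $V\not\subseteq N_x$. For $V=N_a$ or $N_z$ this follows from
\eqref{eq:kernels}, since $\min\{2d,k-1\}>d$. In situation~2,
\eqref{eq:kernels} gives
\[
\dim V=\min\{Kd-k+1,\ d\}>\max\{2d-k+1,\ 0\}=\dim(N_a\cap N_x).
\]
So $J_{ax}$ is not identified.

Finally, whether a given row of $F_x$ vanishes on $V$ is a question of linear
algebra over the field generated by the entries of $F$, and so has the same
answer at all generic points. Permuting the rows of $F_x$ gives another generic
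point with the same $V$. If one row vanished on $V$, all would, and then
$V\subseteq N_x$. Hence every $J_{ax}(y)$ can be moved.
\end{proof}

For $K=2$, condition (II) says only that there is a representative trial. This
is the case treated by DS.

\begin{cor}
\label{cor:all}
Let $K\ge3$. In case {\rm(a)}, all the distributions \eqref{eq:target} are
identified if and only if $\cX$ is linked. In case {\rm(b)}, they are all
identified if and only if there is a representative trial, $n>k(1-1/K)$, and
every set of $K-1$ treatments is linked.
\end{cor}

\begin{proof}
Only necessity in case (a) needs an argument. If $\cX$ is not linked, there is a
non-constant $g\in\cL_\cX$, and it is constant on every linked set. As $K\ge3$,
we can choose $a$ so that $g$ is non-constant on $\cX\setminus\{a\}$, and then
$x$ with $g_x\ne g_a$. Both (I) and (II) fail for this pair.
\end{proof}

\begin{remark}
\label{rem:designs}
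Two kinds of design are easily assessed. If there are $m$ trials, each with all
$K\ge3$ arms, then $\Delta(\cX)=(K-1)\max\{k-m,0\}$. So $\cX$ is linked just
when $m\ge k$, whether or not one trial is representative.

If all trials have two arms, regard them as the edges of a multigraph on $\cX$.
By the theorem of \citet{tutte} and \citet{nw}, a multigraph has $k$
edge-disjoint spanning trees if and only if every partition of its vertices into
$r$ blocks is crossed by at least $k(r-1)$ edges. This is exactly the condition
$\Delta(\cX)=0$. Without a representative trial, the smallest linked design of
this kind therefore has $k(K-1)$ trials.
\end{remark}

\subsection{Selection on preference alone}
\label{sec:pref}

We return to the assumptions of DS, dropping only the binary treatment and the
common distribution of $X^*$. No further hidden variable is involved, and
linkage is computed with $k=K$.

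\begin{cor}
\label{cor:pref}
Work in $\Mp$, with $n$ finite. The following hold for almost all $(F,\pi,w)$.
If $n<K$, no $J_{ax}$ with $a\ne x$ is identified. If $n\ge K$, such a $J_{ax}$
is identified if and only if {\rm(I)} or {\rm(II)} holds. In particular, all the
distributions \eqref{eq:target} are identified if and only if $n\ge K$ and $\cX$
is linked.
\end{cor}

\begin{proof}
Let the free entries of $(F,\pi,w)$ be algebraically independent. Choose a
$K\times K$ stochastic matrix $R$, with columns $R_b$, whose free entries are
algebraically independent over these, and so near the identity that every
$F_bR^{-1}$ is positive. The model with responses $F_bR^{-1}$ and mixes
$\pi_bR_b$ and $Rw_s$ has the same data and the same $J$ as the true one. It is
a generic member of $\cM_K$, since the change of coordinates is birational. So
Theorem~\ref{thm:main} applies to it, and identification in $\cM_K$ implies
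identification in $\Mp$.

Conversely, let $(F',\nu',w')$ be a sufficiently close rival to the new model,
and let $R'$ have columns $\nu'_b/\pi_b$. Then $(R')^{-1}w'_s$ is close to
$w_s$, and so is positive. The responses $F'_bR'$, preference distribution $\pi$
and trial mixes $(R')^{-1}w'_s$ define a rival in $\Mp$ with the same $J'$. So
non-identification carries over as well.

If $n<K$, then $K\ge3$ and \eqref{eq:levels} fails. The last assertion follows
from Corollary~\ref{cor:all} when $K\ge3$. When $K=k=2$, (II) implies that $\cX$
is linked, and (I) is equivalent to this.
\end{proof}

\section{Examples}
\label{sec:ex}

\begin{example}
\label{ex:two}
Let $X$ and $Y$ be binary, with $Y=1$ for recovery, and let $U=X^*$. Patients
who prefer treatment recover with probability $0.7$ if treated and $0.5$ if not.
For the other patients these probabilities are $0.3$ and $0.4$. Treatment is
preferred by $20\%$ of the target population, but by $60\%$ and $90\%$ of the
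patients in two trials. The analyst knows $\pi_1=0.2$ and the following recovery
rates.
\begin{center}
\begin{tabular}{l|cc}
 & Treated & Untreated\\\hline
Observational study & $0.70$ & $0.40$\\
Trial 1 & $0.54$ & $0.46$\\
Trial 2 & $0.66$ & $0.49$
\end{tabular}
\end{center}
Suppose trial 2 is wrongly taken to be representative. Then \eqref{eq:ds} gives
recovery probabilities of $0.85$ for $(X^*=1,X\setto0)$ and $0.65$ for
$(X^*=0,X\setto1)$. Both lie in $[0,1]$, so the calculation gives no warning.
Every patient's preference would be overruled, and $34\%$ would recover, against
$46\%$ under the best rule.

The two trials differ in both arms, so every rival with two types is complete,
and \eqref{eq:formula} applies. From $0.40=3\times0.46-2\times0.49$ and
$0.70=(4\times0.66-0.54)/3$ we obtain transfers that give the correct values:
\begin{align*}
\Pr(Y=1\mid X^*=0,X\setto1)&=3\times0.54-2\times0.66=0.3,\\
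\Pr(Y=1\mid X^*=1,X\setto0)&=(4\times0.49-0.46)/3=0.5 .
\end{align*}
\end{example}

\begin{example}
\label{ex:k4}
Take four treatments, two types and a binary response, with generic parameters.
Let each of the six pairs of treatments be compared in one unrepresentative
trial. No pair or triple of treatments is linked. But the graph is the union of
the edge-disjoint paths $1234$ and $3142$, so $\cX$ is linked, and all twelve
distributions \eqref{eq:target} with $a\ne x$ are identified. If any one trial
is lost, none of the twelve is identified. The deficiency is then $1$, so all
twelve are restored if one of the five remaining trials is representative.
\end{example}

\begin{example}
\label{ex:coarse}
Take three treatments, four types and three response values, again with generic
parameters. No $F_x$ can be complete, and no number of unrepresentative trials
identifies any $J_{ax}$ with $a\ne x$. Nor does a representative trial alone.
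However, $K(k-n)=3<4$. So by Corollary~\ref{cor:all}, four three-arm trials, of
which one is representative, identify them all.
\end{example}

\section{Assumptions and limitations}
\label{sec:ass}

\subsection{Stable responses}

We have attributed all differences between studies to the patients they recruit.
Differences in how a treatment is delivered, or an effect of being allowed to
choose it, are excluded here as they are by DS.

Some restriction on $U$ is also unavoidable. With $m$ trials and $k\ge m+2$, no
set of two or more treatments is linked, and the only case of identification
left in Theorem~\ref{thm:main} is \eqref{eq:ds}. Theorem~\ref{thm:complete}
needs no bound on the number of types, but assumes completeness instead.

When the response has too few values, it can be replaced by $(L,Y)$, for a
recorded baseline variable $L$ such that the pair satisfies the standing
assumptions. Theorem~\ref{thm:main}(a) covers this, since it does not ask that
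$F$ be generic.

\subsection{The null set}

The exceptional set in Theorem~\ref{thm:main} and Corollary~\ref{cor:pref}
matters in both directions. Trials that happen to have the same arms and the same
mix are worth no more than one of them. On the other hand, zero probabilities
can create identification. In the example for females discussed by DS, the
observational study has $\Pr(Y=0\mid X=1)=51/70$ and $\Pr(Y=1\mid X=0)=0.7$,
while the corresponding trial probabilities are $0.51$ and $0.21$. If $U=X^*$
and a proportion $p$ of the trial prefers treatment, then $51p/70\le0.51$ and
$0.7(1-p)\le0.21$. This forces $p=0.7$, so one trial of unknown mix is enough.

One might hope for an efficient criterion that covers all data sets in $\cM_k$,
including the exceptional ones. There is none, unless ${\rm P}={\rm NP}$.

\begin{prop}
Given $k$, and rational data known to arise from a model in $\cM_k$, it is
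NP-hard (under Turing reductions) to decide whether $J_{ax}$ is identified. This
holds already for $K=2$.
\end{prop}

\begin{proof}
It is NP-hard to compute the non-negative rank $r$ of a non-negative rational
matrix \citep{vav}. We may suppose that $r\ge2$ and that the columns
$B_1,\dots,B_m$ are probability vectors. Then $r$ is the least number of
probability vectors whose convex hull contains all the $B_s$. Let $\delta$ be a
point mass. Take $\cX=\{0,1\}$, no representative trial, and the data
\[
Q_{s1}=B_s,\quad Q_{s0}=\delta\quad(s=1,\dots,m),\qquad O_1=B_1/2,\quad O_0=\delta/2 .
\]
For $k\ge r$ these arise from a model with $F_0(\cdot\mid u)=\delta$ for all
$u$, and $\nu_0=\nu_1=w_1/2$.

If $k=r$, then in any rival each type has positive weight in some trial. This
forces $F_0(\cdot\mid u)=\delta$ for all $u$, so $J_{10}=\delta/2$ is
identified. If $k>r$, we can concentrate $\nu_1$ on a spare type $u$ that is
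absent from the trials and from $\nu_0$. Giving it $F_1(\cdot\mid u)=B_1$ leaves
$F_0(\cdot\mid u)$ arbitrary, so $J_{10}$ is not identified. Testing
$k=m,m-1,\dots$ until identification first occurs therefore finds $r$.
\end{proof}

\subsection{Finite samples}

Our results concern identification only. A transfer will often extrapolate
beyond the trial populations, as the weights $3$ and $-2$ in
Example~\ref{ex:two} show, and it then magnifies sampling error. We have not
studied estimation, nor derived sharp bounds for the cases in which
identification fails.

\section{Discussion}
\label{sec:disc}

Once $J_{ax}$ is known for every $x$, a patient who prefers $a$ should receive
the treatment with the highest expected utility under \eqref{eq:target}. DS
reach this point for two treatments, under an assumption of representativeness
that they regard as implausible. We have shown how to reach it for any number of
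treatments without that assumption, and which collections of trials allow it.

The classification also measures what representativeness is worth. With two
treatments it is enough on its own. With three or more, if all the distributions
\eqref{eq:target} are wanted, it makes up for one missing comparison between
treatments. In a sufficiently rich design it also lowers the number of response
values required from $k$ to $\lfloor k(1-1/K)\rfloor+1$. The rest of the
information has to come from trials that recruit different kinds of patient.

\end{document}
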